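\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Pp}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PD}{\mathrm{PD}}

\title[From Bose condensation to macroscopic Feynman cycles]
{From Bose Condensation to Macroscopic Feynman Cycles\\
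in Interacting Lattice Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bose--Einstein condensation forces long Feynman cycles in two
classes of interacting lattice gases, at any positive temperature, density and
coupling strength. The occupation numbers are bounded, and the interaction is
an arbitrary function of them with bounded local energy. If the hopping
dominates a multiple of $|x-y|^{-s}$ with $s<2d$, the expected length of the
longest cycle, divided by the volume, is at least a power of the condensate
density. If moreover no uncondensed phase is present, all long cycles are
macroscopic and converge to a Poisson--Kingman bridge. For spinless particles
the limit is $\PD(0,1)$. For $q$ internal levels with energies
$\lambda_\sigma/V$ it is the bridge with profile
$\sum_\sigma e^{-\beta\lambda_\sigma x}$ known from the ideal gas. For
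nearest-neighbour hopping, condensation implies infinite cycles as soon as
$q\ge2$. This proves a conjecture of Ueltschi for both classes. The spinless
gas with purely short-range hopping remains open. We show that if it condenses,
then an arbitrarily small perturbation of its hopping has macroscopic cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Condensation and long cycles}

A Bose gas can be declared condensed in two ways. Penrose and
Onsager~\cite{PO} require the one-particle density matrix to have an eigenvalue
proportional to the volume. Feynman~\cite{Fey} looks at the permutation of the
particles in the path integral, and requires a positive density of them to lie
in long cycles. For interacting lattice bosons, Ueltschi~\cite[Section~6]{U01}
conjectured that the first property implies the second. The converse is not
expected, because a crystal should be able to carry infinite cycles without a
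condensate~\cite{U06b}.

The two properties concern different measures. The density matrix is a ratio of
partition functions with an open path in the numerator. The cycles live in the
denominator, where every path is closed. In an interacting gas there is no
evident way to close a long open path at bounded cost.

This paper gives a way to pass from one measure to the other that needs no
small parameter. It applies wherever the gas condenses, including arbitrarily
near the transition.

\subsection{The ideal gas and the independence behind it}

Without interactions the picture is complete. S\"ut\H{o}~\cite{S93,S02} showed
that the two criteria agree. The long cycles follow the Poisson--Dirichlet law
$\PD(0,1)$~\cite{BU,KVZ}. Sun~\cite{Sun} recently found the general limit
object. If $q$ one-particle levels have energies $\lambda_\sigma/V$, where $V$
is the volume, the macroscopic cycles converge to a marked Poisson--Kingman
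bridge with profile
\begin{equation}\label{eq:profile}
 \phi(x)=\sum_{\sigma=1}^q e^{-\beta\lambda_\sigma x}.
\end{equation}
Sun's proof starts from the fact that the cycle counts are independent Poisson
variables conditioned on the number of particles. Local interactions destroy
this structure.

Nor can the conjecture follow from positivity of the path weights alone.
Spinless hard-core bosons hopping between neighbours on a segment never
exchange, so all their cycles have length one. With the attraction that turns
this gas into the Heisenberg ferromagnet, its half-filled ground state
nevertheless has a condensate. A proof must use the temperature and the
geometry of the hopping.

\subsection{Main result: macroscopic cycles and their law}

Let $N_0$ be the occupation of the constant mode and $\ell_1$ the length of the
longest cycle. Suppose that the hopping amplitudes are at least a constant
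times $|x-y|^{-s}$, with $d<s<2d$. The constant may be arbitrarily small.
Theorem~\ref{thm:main} states that, for every interaction with bounded local
energy and in every finite volume,
\[
 \frac{\E\,\ell_1}{V}\ \ge\ c\Bigl(\frac{N_0}{V}\Bigr)^{80d/(2d-s)} .
\]
Theorem~\ref{thm:bridge} identifies the limit law when no uncondensed phase
coexists with the condensate. There are then no cycles of intermediate length,
and the macroscopic ones converge to the bridge with
profile~\eqref{eq:profile}. The interaction affects only its total mass.

The proof uses the long jumps of the particles. In a condensed block of side
$r$ there are about $r^{2d-s}$ jumps of length comparable to $r$. First, the
numbers of jumps between large blocks have nearly the same moments as the
corresponding hopping operators. These numbers are nonnegative, which forces
the condensate phases of the blocks to agree. Order at one scale therefore
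persists at all larger scales. Second, exchanging the targets of two long jumps
merges or splits cycles at bounded cost. We label the jumps by scale, so that a
merger can be undone in only one way. It follows that a cycle containing a jump
of one scale also contains a jump of the next, up to a summable error. Third,
at the scale of the whole box the exchange has an asymptotically explicit
cost, and this determines the limit law.

\subsection{Examples: algebraic tails and short-range hopping}

The condition $s<2d$ holds for dipolar hopping in the plane, where $s=3$. It
holds for the lattice kinetic energy $\sqrt{-\Delta}$ in $d\ge2$, where
$s=d+1$. For translation invariant power-law hopping in $d\le2$ it covers every
exponent at which condensation is possible, since the argument of Mermin and
Wagner~\cite{MW} excludes condensation for $s\ge2d$. In $d\ge3$ it admits
exponents $s>d+2$, for which the dispersion is still quadratic.

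We also prove two results for short-range hopping.
Corollary~\ref{cor:perturb} shows that any condensed gas stays condensed, and
has macroscopic cycles, when a suitable tail of arbitrarily small total weight
is added. Theorem~\ref{thm:spin} shows, with no tail at all, that condensation
implies infinite cycles if the particles have at least two internal states. We
do not settle the conjecture for the unperturbed spinless nearest-neighbour
gas, and we do not treat the continuum or unbounded occupation numbers.

\subsection{Related work on interacting cycles}

Long cycles have been related to condensation in mean-field gases by Benfatto,
Cassandro, Merola and Presutti~\cite{BCMP} and by Dorlas, Martin and
Pul\'e~\cite{DMP}. The closest results are those of Boland and
Pul\'e~\cite{BP} and Boland~\cite{Bol}, who treat local interactions with
hopping on the complete graph. These models have no spatial structure in the
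hopping and are solvable. Ueltschi~\cite{U06a} proved that infinite cycles and
off-diagonal order are both absent in a repulsive gas with negative chemical
potential. S\"ut\H{o}~\cite{S21} has presented an argument, based on a Fourier
expansion, for the equivalence of the two criteria in continuum gases with pair
potentials of positive type. That setting excludes hard cores, and we make no
use of it.

Quitmann and Taggi~\cite{QT} obtained macroscopic loops at high density in a
reflection positive variant of the lattice gas, in which each particle makes a
single random walk step. K\"onig~\cite{Kon} describes the free energy of the
interacting gas through loops and interlacements. Condensation itself is known
for hard-core lattice bosons at half filling~\cite{DLS,KLS}, and a recent
preprint~\cite{OAI} proves it for dilute hard spheres at low temperature.

Several of our tools are classical. That splitting and merging should produce
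the Poisson--Dirichlet law is the idea of Schramm~\cite{Sch}, proposed for
quantum loop models by Goldschmidt, Ueltschi and Windridge~\cite{GUW}. Bounding
a power law from below by a hierarchical kernel goes back to Dyson~\cite{Dys},
and the threshold $s=2d$ is familiar from long-range percolation~\cite{NS}. The
link between cycles and the order of internal states, which underlies
Theorem~\ref{thm:spin}, is due to S\"ut\H{o}~\cite{S93} and
T\'oth~\cite{Tot}.

\subsection*{Outline of the paper}

Section~\ref{sec:model} defines the gas and its cycles.
Section~\ref{sec:results} gives the assumptions and the two main theorems.
Section~\ref{sec:short} treats short-range hopping. The main theorems are
proved in Section~\ref{sec:proofs}.

\section{Finite-volume model and cycle representation}\label{sec:model}

\subsection{The interacting lattice gas}

Let $d\ge1$, $\Lambda=\{0,\dots,L-1\}^d$ and $V=L^d$. We write $|x-y|$ for the
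sup-norm distance, which may be taken in $\mathbb Z^d$ or on the torus. Fix
integers $q,n_*\ge1$. Each site carries the bosonic Fock space over
$\mathbb C^q$, cut off at $n_*$ particles. The annihilation operators
$a_{x\sigma}$, $1\le\sigma\le q$, have norm at most $\sqrt{n_*}$, and operators
at different sites commute. With $n_x=\sum_\sigma a^*_{x\sigma}a_{x\sigma}$ and
$n=(n_x)_{x\in\Lambda}$, the Hamiltonian is
\[
 H=-\sum_{x\ne y}\sum_{\sigma=1}^q t_{xy}\,a^*_{y\sigma}a_{x\sigma}+W(n).
\]
Here $W$ is a real function on $\{0,\dots,n_*\}^\Lambda$. We always assume
that, for some constant $J$,
\begin{equation}\label{eq:standing}
 t_{xy}=t_{yx}\ge0,\qquad \sum_y t_{xy}\le J,\qquad
 |W(n+\one_x)-W(n)|\le J .
\end{equation}
This includes hard-core bosons with any summable pair or many-body potential of
either sign, in any bounded external potential. Translation invariance is not
required.

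Fix $\beta>0$ and $1\le N\le n_*V$. Traces are taken over the $N$-particle
sector. Put $Z=\Tr e^{-\beta H}$, $\langle X\rangle=Z^{-1}\Tr(Xe^{-\beta H})$
and
\[
 \gamma(x,y)=\sum_\sigma\langle a^*_{y\sigma}a_{x\sigma}\rangle,\qquad
 N_0=\frac1V\sum_{x,y}\gamma(x,y).
\]
All matrices involved have nonnegative entries in the occupation basis, so
$0\le\gamma(x,y)\le n_*$. The largest eigenvalue of $\gamma$ therefore lies
between $N_0$ and $(n_*VN_0)^{1/2}$. Thus condensation in the sense of Penrose
and Onsager is equivalent to $\liminf_L N_0/V>0$.

The quantities $N$, $t$ and $W$ may depend on $L$. Positive constants $c,C$
depend only on $d,q,n_*,J,\beta$ and on the numbers $s,c_0$ introduced below.
Any further dependence is shown by a subscript.

\subsection{Path expansion and marked cycles}

A configuration consists of $N$ piecewise constant paths
$\omega_i:[0,\beta]\to\Lambda$, called \emph{legs}, and a permutation
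$\pi\in S_N$ with $\omega_i(\beta)=\omega_{\pi(i)}(0)$. The occupation numbers
$n(u)$ at time $u$ must never exceed $n_*$. The reference measure is Lebesgue
measure on the jump times and counting measure on all discrete data. Expanding
$e^{-\beta H}$ in the hopping shows that
\begin{equation}\label{eq:density}
 \frac{q^{\,\mathrm{cyc}(\pi)}}{N!\,Z}
 \prod_{\text{jumps }x\to y}t_{xy}\;
 \exp\Bigl(-\int_0^\beta W(n(u))\,du\Bigr)
\end{equation}
is the density of a probability measure $\Pp$, where $\mathrm{cyc}(\pi)$ is the
number of cycles. The legs are exchangeable under $\Pp$. We write
$\ell_1\ge\ell_2\ge\cdots$ for the cycle lengths of $\pi$.

Mark the cycles with independent uniform \emph{colours}
$\sigma_1,\sigma_2,\dots\in\{1,\dots,q\}$. A coloured configuration has
density~\eqref{eq:density} without the power of $q$. This is the same expansion
with the internal states written out. For $\lambda_1,\dots,\lambda_q\ge0$,
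adding $V^{-1}\sum_{x,\sigma}\lambda_\sigma a^*_{x\sigma}a_{x\sigma}$ to $H$
reweights the coloured configurations by
\begin{equation}\label{eq:tilt}
 \exp\Bigl(-\beta\sum_i\lambda_{\sigma_i}\ell_i/V\Bigr).
\end{equation}
We call the resulting law $\Pp^\lambda$. It is used only in
Theorem~\ref{thm:bridge}.

For number-conserving operators $h_1,\dots,h_m$ and times
$0\le u_1\le\dots\le u_m\le\beta$, put
\begin{equation}\label{eq:G}
 G=Z^{-1}\Tr\bigl(e^{-(\beta-u_m)H}h_m\,e^{-(u_m-u_{m-1})H}\cdots
 h_1e^{-u_1H}\bigr).
\end{equation}
The joint intensity of jumps of colours $\sigma_\alpha$ from $x_\alpha$ to
$y_\alpha$ at distinct times $u_\alpha$ is
$G\prod_\alpha t_{x_\alpha y_\alpha}$, with
$h_\alpha=a^*_{y_\alpha\sigma_\alpha}a_{x_\alpha\sigma_\alpha}$. To see this,
distinguish $m$ jumps in the expansion and resum the others. H\"older's
inequality for traces gives
\begin{equation}\label{eq:holder}
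 |G|\le\|h_1\|\cdots\|h_m\|.
\end{equation}

\subsection{Blocks and local condensate densities}

Let $2^K\le L<2^{K+1}$. For $0\le k\le K$, cut each coordinate at the points
$\lfloor jL2^{k-K}\rfloor$, $j\in\mathbb N$. This gives nested partitions
$\cB_k$ of $\Lambda$ into \emph{blocks of level $k$}, with side lengths in
$[2^k,2^{k+1}]$ and $\cB_K=\{\Lambda\}$. Let $B_k(x)$ be the block of level $k$
containing $x$. Define
\[
 \psi_{B\sigma}=\frac1{|B|}\sum_{x\in B}a_{x\sigma},\qquad
 A_B=\sum_\sigma\psi^*_{B\sigma}\psi_{B\sigma},\qquad
 \rho_k=\sum_{B\in\cB_k}\frac{|B|}V\langle A_B\rangle .
\]
Then $0\le A_B\le n_*$, $\rho_k\le N/V$ and $\rho_K=N_0/V$. For blocks $B,B'$
of level at least $k$,
\begin{equation}\label{eq:comm}
 \|[\psi_{B\sigma},\psi^*_{B'\sigma'}]\|\le 2n_*2^{-dk},
\end{equation}
while annihilation operators commute with each other. Let $k\le l$, and for
$B\in\cB_k$ put $\Delta_{B\sigma}=\psi_{B\sigma}-\psi_{D\sigma}$, where
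$D\in\cB_l$ contains $B$. Expanding the square gives
\begin{equation}\label{eq:mono}
 \rho_k-\rho_l=\sum_{B\in\cB_k}\frac{|B|}V\sum_\sigma
 \langle\Delta^*_{B\sigma}\Delta_{B\sigma}\rangle\ge0 .
\end{equation}

\section{Assumptions, limit law, and main results}\label{sec:results}

\subsection{Assumptions on the model}

\begin{assumption}[Algebraic tail]\label{ass:tail}
There are $s\in(d,2d)$, $c_0>0$ and $R\ge1$ such that
\[
 t_{xy}\ge c_0\max(R,|x-y|)^{-s}\qquad\text{for all }x\ne y .
\]
We write $\nu=2d-s$.
\end{assumption}

The second assumption is needed only for the limit law.

\begin{assumption}[No uncondensed phase]\label{ass:pure}
With $\one(A_B\le\zeta)$ denoting a spectral projection,
\[
 \lim_{\zeta\downarrow0}\ \limsup_{k\to\infty}\ \limsup_{L\to\infty}\
 \sum_{B\in\cB_k}\frac{|B|}V\bigl\langle\one(A_B\le\zeta)\bigr\rangle=0 .
\]
\end{assumption}

This is a local condition, since $L$ tends to infinity first. It holds if the
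condensate density in large fixed boxes concentrates at a positive value, as it
does in a pure condensed phase. It asks for no rate, and for no coherence
between distant boxes.

\subsection{The marked bridge}

For $a>0$, let $\Pi^\lambda_a$ be the law of the ranked atoms of the Poisson
process on $(0,\infty)\times\{1,\dots,q\}$ with intensity
$x^{-1}e^{-x}e^{-\beta\lambda_\sigma x}\,dx$ at colour $\sigma$, conditioned on
the lengths summing to $a$. This is the marked Poisson--Kingman bridge
of~\cite{Sun} with profile~\eqref{eq:profile}. We use the following explicit
version of the conditional law. Under $\Pi^0_a$ the lengths are $x_i=aP_i$ with
$(P_i)\sim\PD(0,q)$, and the colours are independent and uniform. The law
$\Pi^\lambda_a$ is $\Pi^0_a$ reweighted by
$\exp(-\beta\sum_i\lambda_{\sigma_i}x_i)$ and normalised.

\subsection{Main theorems}

\begin{theorem}[Condensation implies macroscopic cycles]\label{thm:main}
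Let Assumption~\ref{ass:tail} hold. There are constants $c,C_*$, independent of
$L$, $N$ and $R$, with the following property. If $k<K$, $2^k\ge R$ and
$\rho_k\ge C_*2^{-\nu k/40}$, then
\begin{equation}\label{eq:criterion}
 N_0\ge c\,\rho_k^5\,V\qquad\text{and}\qquad \E\,\ell_1\ge c\,2^{-2dk}\,V .
\end{equation}
In particular, for all $L$ and $N$,
\begin{equation}\label{eq:power}
 \frac{\E\,\ell_1}V\ge c_R\Bigl(\frac{N_0}V\Bigr)^{80d/\nu}.
\end{equation}
\end{theorem}

\begin{remark}[A dichotomy]
Since $\ell_1\le n_*V$, condensation implies that a macroscopic cycle exists
with probability bounded below. By Jensen's inequality, \eqref{eq:power} also
holds in the grand canonical ensemble. The criterion~\eqref{eq:criterion} says
more: either $\rho_k$ decays like a power of the block size, or the gas has
both a condensate in the constant mode and macroscopic cycles.
\end{remark}

Fix any sequence $T_L\to\infty$ with $T_L/V\to0$. Call a cycle \emph{long} if
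its length exceeds $T_L$, and let $M_L$ be the number of particles in long
cycles.

\begin{theorem}[Poisson--Kingman limit for the interacting gas]
\label{thm:bridge}
Let Assumptions~\ref{ass:tail} and~\ref{ass:pure} hold, with $s,c_0,R$ and
$\lambda$ fixed. Under $\Pp^\lambda$, the variable $M_L/V$ is bounded away from
zero in probability. Along any subsequence on which it converges in law to some
$\mathsf m$, the ranked long cycles $(\ell_i/V,\sigma_i)$ converge jointly with
it to a sequence whose conditional law given $\mathsf m$ is
$\Pi^\lambda_{\mathsf m}$. The lengths converge in $\ell^1$ and the colours
coordinatewise. In particular, for $\lambda=0$,
\[
 \bigl(\ell_1/M_L,\ \ell_2/M_L,\ \dots\bigr)\Longrightarrow\PD(0,q)
\]
coordinatewise, along the full sequence.
\end{theorem}

\begin{remark}[Scope]
Because $T_L$ may diverge arbitrarily slowly, cycles of intermediate length
carry no mass. The choice $q=2$, $\lambda=(0,\lambda_2)$ gives the double-well
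profile $1+e^{-\beta\lambda_2x}$ of~\cite{Sun}, now for an interacting gas. We
do not identify $\mathsf m$, and we do not verify Assumption~\ref{ass:pure} for
a particular model.
\end{remark}

\section{Gases with short-range hopping}\label{sec:short}

\subsection{Small perturbations of a condensed gas}

Fix $s\in(d,2d)$ and put $t^R_{xy}=\max(R,|x-y|)^{-s}$ for $x\ne y$. The row
sums of $t^R$ are at most $CR^{d-s}$, which tends to zero as $R\to\infty$.

\begin{corollary}[Stability and cycles]\label{cor:perturb}
Consider any gas satisfying~\eqref{eq:standing}, with $N_0\ge rV$ along a
sequence of volumes for some $r>0$. For all sufficiently large $R$, the gas
with hopping $t+t^R$ satisfies $\liminf N_0/V>0$ and
$\liminf\E\,\ell_1/V>0$ along this sequence.
\end{corollary}

\begin{proof}
Primes refer to the perturbed gas. The logarithm of the partition function for
the hopping $t+\theta t^R$ is convex in $\theta$. Hence
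$\sum t^R_{xy}\gamma'(x,y)\ge\sum t^R_{xy}\gamma(x,y)$. Choose $k$ with
$2^{k+1}\le R<2^{k+2}$, and keep on the right only the pairs in a common block
of level $k$. Since $\rho_k\ge r$ by~\eqref{eq:mono}, for large $R$ we get
\[
 \sum_{x\ne y}t^R_{xy}\gamma'(x,y)\ge R^{-s}\bigl(2^{dk}r-n_*\bigr)V
 \ge c\,rR^{d-s}V .
\]
Pairs with $|x-y|>bR$ contribute at most $C(bR)^{d-s}V$. For a suitable
$b=b(r)\ge1$, it follows that $\sum_{|x-y|\le bR}\gamma'(x,y)\ge c\,rR^dV$.

Choose $l$ with $bR\le2^l<2bR$. Points at distance at most $bR$ lie in equal or
adjacent blocks of level $l$. By the Cauchy--Schwarz inequality, the last sum
is at most $3^d\sum_{B\in\cB_l}|B|^2\langle A_B\rangle'\le C2^{dl}\rho'_lV$.
Thus $\rho'_l\ge c_r$, uniformly in $R$. For large $R$ this exceeds
$C_*2^{-\nu l/40}$, and Theorem~\ref{thm:main} applies with $c_0=1$.
\end{proof}

For example, take $q=n_*=1$, $W=0$ and nearest-neighbour hopping on even tori
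in $d\ge3$. For large $\beta$, the grand canonical state at half filling has
$N_0\ge rV$~\cite{DLS,KLS}. So does the canonical state for some sequence of
particle numbers. The corollary then gives macroscopic cycles unconditionally
for the perturbed hard-core gas.

\subsection{Nearest-neighbour hopping with internal states}

Let $\varrho_L(T)=V^{-1}\E\sum_i\ell_i\one\{\ell_i>T\}$. Along a subsequence on
which these numbers converge for every $T$, the density of infinite cycles is
$\varrho(\infty)=\lim_T\lim_L\varrho_L(T)$, as in~\cite{U06a}.

\begin{theorem}[Condensation implies infinite cycles]\label{thm:spin}
Let $q\ge2$, and suppose that $t_{xy}\ge c_0>0$ for nearest neighbours. If
$\liminf N_0/V>0$, then $\varrho(\infty)>0$ along every such subsequence.
\end{theorem}

\begin{proof}
We may assume that $N_0\ge rV$ and that each $\rho_k$ converges as
$L\to\infty$. By~\eqref{eq:mono} the limits decrease in $k$ and are at least
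$r$. Put $O_B=\psi^*_{B1}\psi_{B2}$ and $\|X\|_2^2=\langle X^*X\rangle$. For
$k<l$ and $D\in\cB_l$, let $\bar O_D=\sum_{B}(|B|/|D|)O_B$, summed over the
blocks $B\subset D$ of level $k$. We bound
\[
 \Gamma=\sum_{D\in\cB_l}\frac{|D|}V\,\|\bar O_D\|_2^2
\]
from below and from above.

\emph{Lower bound.} We have
$O_B-O_D=\Delta^*_{B1}\psi_{B2}+\psi^*_{D1}\Delta_{B2}$. By~\eqref{eq:comm}
and~\eqref{eq:mono}, the average over $D$ of $\|\bar O_D-O_D\|_2^2$ is at most
$C(\rho_k-\rho_l+2^{-dk})$. The Gibbs state is $U(q)$-invariant, and
$\operatorname{Sym}^2\mathbb C^q$ is irreducible. Hence
\[
 \langle\psi^*_{D1}\psi^*_{D2}\psi_{D2}\psi_{D1}\rangle
 =\frac1{q(q+1)}\sum_{\sigma,\sigma'}
 \langle\psi^*_{D\sigma}\psi^*_{D\sigma'}\psi_{D\sigma'}\psi_{D\sigma}\rangle .
\]
Reordering gives $\|O_D\|_2^2\ge\langle A_D\rangle^2/(q(q+1))-C2^{-dl}$. We can
therefore fix $k$ so large that
\begin{equation}\label{eq:Gammalow}
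 \liminf_L\Gamma\ge c\,r^2\qquad\text{for every }l>k .
\end{equation}

\emph{Closing the paths.} Let $B\ne B'$ have level $k$. Write
$B\leftrightarrow B'$ if some cycle contains a leg starting in $B$ and a leg
starting in $B'$. We claim that, for $0<\delta<\beta$,
\begin{equation}\label{eq:close}
 \langle O^*_{B'}O_B\rangle\le C_k\delta+C_{k,\delta}\,
 \Pp(B\leftrightarrow B').
\end{equation}
The left side is the total weight of coloured configurations with two extra
moves at time $0$, each carrying a factor at most one. One particle is moved
within $B$ and changes colour from $2$ to $1$. Another is moved within $B'$ and
changes colour from $1$ to $2$. By~\eqref{eq:holder}, configurations with a
jump starting or ending in $B\cup B'$ during $(0,\delta]$ have total weight at
most $C_k\delta$. Consider the others.

Cut the paths whenever they are in $B\cup B'$ at time $0$. The resulting
strands have constant colours. One more strand of colour $1$ starts in $B$ than
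ends there, so some strand runs from $B$ to $B'$.

Replace each extra move by nearest-neighbour jumps inside its block, during
$(0,\delta]$, with the same effect on the occupation numbers. This is possible
by induction along a shortest path from the source $x$ to the target $y$. If
the next site $z$ is not full, jump from $x$ to $z$ and then move a particle
from $z$ to $y$. If $z$ is full, do these steps in the opposite order. At time
$\delta$, attach the old continuations to the particles at each site by a fixed
rule, and forget the colours. The strands are intact, so the new configuration
satisfies $B\leftrightarrow B'$.

We have added at most $|B|+|B'|$ jumps and changed the energy by at most $C_k$
at each time. Integrating over the new jump times thus gives at least
$c_{k,\delta}$ times the old weight. The new configuration determines the old
one up to $C_k$ choices for the moves, attachments and strand colours, and up
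to the colours of the cycles avoiding $B\cup B'$ at time $0$. The latter are
accounted for by the power of $q$ in~\eqref{eq:density}. This
proves~\eqref{eq:close}.

\emph{Upper bound.} Cycles of length at most $T$ join a given block $B$ to at
most $n_*|B|T$ other blocks. The proportion of blocks in which a leg of a
longer cycle starts has mean at most $C_k\varrho_L(T)$. Expanding $\Gamma$ and
using~\eqref{eq:close} gives
\[
 \Gamma\le C_k\delta+C_{k,\delta}\bigl(T2^{-dl}+\varrho_L(T)\bigr).
\]
Choose $\delta$ so that the first term is at most half the bound
in~\eqref{eq:Gammalow}. Then let $L$, $l$ and $T$ tend to infinity in this
order.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Throughout this section Assumption~\ref{ass:tail} holds, and all levels $k$
satisfy $2^k\ge R$. Sections~\ref{sub:labels} and~\ref{sub:align} show that
long jumps are abundant at every scale. Sections~\ref{sub:swap}
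and~\ref{sub:mass} use them to merge cycles, which proves
Theorem~\ref{thm:main}. The last two subsections prove
Theorem~\ref{thm:bridge}.

\subsection{Labelled jumps and their moments}\label{sub:labels}

Put
\[
 \eps_k=2^{-\nu k/2},\qquad \tau_k=c_02^{-s-1}2^{-sk},\qquad
 \delta_k=\beta\eps_k,\qquad I_k=(0,\delta_k].
\]
The time windows $I_k$ shrink as $k$ grows. Note that $2^{-dk}\le\eps_k$, and
that $\tau_k\delta_k2^{2dk}$ is a constant multiple of $\eps_k^{-1}$.

If $x\ne y$ share a block of level $k$, then $\max(R,|x-y|)\le2^{k+1}$, and so
$\sum_{j\ge k}\tau_j\le t_{xy}$. We may therefore label the jumps independently
as follows. A jump from $x$ to $y$ receives \emph{label} $k$ with probability
$\tau_k/t_{xy}$, for each level $k$ at which $x$ and $y$ share a block. With
the remaining probability it has no label. In~\eqref{eq:density} and in the
jump intensities, a jump with label $k$ now carries the factor $\tau_k$ in
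place of $t_{xy}$. This factor does not depend on where in the block the jump
starts or ends.

Let $j\in\{k+1,k+2\}$ with $j\le K$, and let $S,S'\in\cB_k$ lie in a common
block of level $j$. Define
\[
 X^\sigma_j(S,S')=\frac{\#\{\text{jumps from $S$ to $S'$ during $I_j$ with
 label $j$ and colour $\sigma$}\}}{\tau_j\delta_j|S||S'|},
\]
and associate with this variable the operator $\psi^*_{S'\sigma}\psi_{S\sigma}$.

\begin{lemma}[Jump counts reproduce correlation functions]\label{lem:moments}
Let $X_1,\dots,X_m$ be variables of this form with the same $k$, and let
$h_1,\dots,h_m$ be the associated operators. Then
\[
 \bigl|\E[X_1\cdots X_m]-\langle h_1\cdots h_m\rangle\bigr|\le C_m\eps_k .
\]
The same holds after any reordering of the $2m$ factors $\psi,\psi^*$.
\end{lemma}

\begin{proof}
Write the product of the counts as a sum over $m$-tuples of jumps. Each
denominator is comparable to $\eps_k^{-1}$. By~\eqref{eq:holder}, the expected
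number of tuples with only $m'<m$ distinct jumps is at most $C_m\eps_k^{-m'}$.
Such tuples contribute $O(\eps_k)$.

The tuples of distinct jumps contribute an average of~\eqref{eq:G} over times
$u_\alpha\le\delta_k$, with the operators $h_\alpha$ in time order and their
terms $x=y$ omitted. Restoring these terms changes each $h_\alpha$ by at most
$n_*2^{-dk}$ in norm. Next, \eqref{eq:standing} gives
$\|[H,a_{x\sigma}]\|\le C$, and hence $\|[H,h_\alpha]\|\le C$. Differentiating
$G$ in $u_\alpha$ replaces $h_\alpha$ by $[H,h_\alpha]$. By~\eqref{eq:holder},
we can move all times to zero at cost $C_m\delta_k$. Finally, reordering the
factors costs $C_m2^{-dk}$ by~\eqref{eq:comm}.
\end{proof}

\subsection{Propagation of order through the scales}\label{sub:align}

For $B\in\cB_k$ with $k<K$, put
\[
 Y(B)=\sum_\sigma X^\sigma_{k+1}(B,B)^{1/2}.
\]
This variable measures the modulus of the condensate field in $B$. Averaging a
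complex field over a larger block could reduce its modulus through
cancellation. The next lemma excludes this.

\begin{lemma}[Alignment of sub-blocks]\label{lem:align}
Let $B\in\cB_{k+1}$ with $k+1<K$. Let $S_1,\dots,S_{2^d}$ be its sub-blocks of
level $k$, and put $p_i=|S_i|/|B|$. Then
\[
 \xi(B)=\Bigl(\sum_ip_iY(S_i)-Y(B)\Bigr)_+
 \qquad\text{satisfies}\qquad \E\,\xi(B)\le C\eps_k^{1/8}.
\]
\end{lemma}

\begin{proof}
Fix a colour and omit it. Put $X_{ij}=X_{k+2}(S_i,S_j)$,
$X'_i=X_{k+1}(S_i,S_i)$ and
\[
 Q_{ij}=X_{ij}X_{ji}-X'_iX'_j .
\]
The three monomials in $Q_{ij}^2$ have coefficients $1,-2,1$. They are
associated with the same eight operators, in different orders.
Lemma~\ref{lem:moments} therefore gives $\E Q_{ij}^2\le C\eps_k$. Since the
counts are nonnegative,
\[
 \tfrac12(X_{ij}+X_{ji})\ge(X_{ij}X_{ji})^{1/2}
 \ge(X'_iX'_j)^{1/2}-|Q_{ij}|^{1/2}.
\]
Multiply by $p_ip_j$ and sum. As $X_{k+2}(B,B)=\sum_{i,j}p_ip_jX_{ij}$, taking
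square roots gives
\[
 X_{k+2}(B,B)^{1/2}\ge\sum_ip_i(X'_i)^{1/2}-\max_{i,j}|Q_{ij}|^{1/4}.
\]
Sum over the colours and use $\E|Q_{ij}|^{1/4}\le(\E Q_{ij}^2)^{1/8}$.
\end{proof}

Call a jump \emph{$k$-quiet} if it occurs during $I_k$ and no other jump starts
or ends at either of its endpoints during $I_k$. A leg making such a jump makes
no other jump during $I_k$. For $B\in\cB_k$, consider the $k$-quiet jumps with
both endpoints in $B$. Let
\begin{itemize}
\item $\cJ(B)$ be the set of those with label $k$;
\item $\cJ^+(B)$, for $k<K$, be the set of those with label $k+1$ that occur
during $I_{k+1}$.
\end{itemize}
If $B'$ is the block of level $k+1$ containing $B$, then
$\cJ^+(B)\subset\cJ(B')$.

Fix a parameter $\eta>0$. A block $B$ of level $k<K$ is \emph{rich} if
\begin{equation}\label{eq:rich}
 |\cJ^+(B)|\ge\frac{\eta^2}{2q}\,\tau_{k+1}\delta_{k+1}|B|^2 .
\end{equation}
The right side is at least $c\eta^2/\eps_k$. A block is \emph{good} if every
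block of level less than $K$ containing it, itself included, is rich. In
particular $\Lambda$ is good. Let $f_k$ be the fraction of $\Lambda$ covered by
good blocks of level $k$. These notions do not involve the colours.

Let $Y_k=Y(B_k(x))$, where $x$ is uniform in $\Lambda$ and independent of
everything else.

\begin{lemma}[Abundance of good blocks]\label{lem:good}
For $k<K$ and $\theta>0$,
\begin{align}
 \E Y_{K-1}&\ge\E Y_k-C\eps_k^{1/8},\label{eq:Ytop}\\
 \E f_k&\ge\Pp(Y_k\ge\theta)-\frac{\eta+C\eps_k^{1/8}}\theta
 -C\eta^{-2}\eps_k .\label{eq:good}
\end{align}
\end{lemma}

\begin{proof}
Let $B\in\cB_j$ with $k\le j<K$. Iterating the definition of $\xi$ gives
\begin{equation}\label{eq:iterate}
 \sum_{x\in B}Y(B_k(x))\le|B|\,Y(B)+\sum_{x\in B}\sum_{i=k+1}^{K-1}\xi(B_i(x)).
\end{equation}
Summing over $B\in\cB_{K-1}$ and using Lemma~\ref{lem:align}
proves~\eqref{eq:Ytop}. Now consider the blocks of levels $k,\dots,K-1$ with
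$Y(B)<\eta$, and sum~\eqref{eq:iterate} over the maximal ones, which are
disjoint. This gives
\[
 \E\Bigl[Y_k\,;\ \min_{k\le j<K}Y_j<\eta\Bigr]\le\eta+C\eps_k^{1/8}.
\]
Hence the probability that $Y_k\ge\theta$ and $Y_j<\eta$ for some
$j\in[k,K)$ is at most $(\eta+C\eps_k^{1/8})/\theta$.

It remains to compare $Y$ with richness. Let $B\in\cB_j$ and
$w=\tau_{j+1}\delta_{j+1}|B|^2$. If $Y(B)\ge\eta$, then at least $\eta^2w/q$
jumps with label $j+1$ occur inside $B$ during $I_{j+1}$. By~\eqref{eq:holder}
for two jumps and by~\eqref{eq:standing}, the expected number of such jumps
that are not $j$-quiet is at most $Cw\delta_j$. Markov's inequality gives
\[
 \Pp\bigl(Y(B)\ge\eta,\ B\text{ is not rich}\bigr)\le C\eta^{-2}\eps_j .
\]
Summing over $j\ge k$ proves~\eqref{eq:good}.
\end{proof}

\subsection{Swapping the targets of two jumps}\label{sub:swap}

Let $\cG_k$ be the set of legs that make a jump in $\cJ(B)$ for some good
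$B\in\cB_k$. If $B\in\cB_k$ is good and $k<K$, the legs making the jumps of
$\cJ^+(B)$ belong to $\cG_{k+1}$. Let $F^i_l$ be the event that leg $i$ makes
an $l$-quiet jump with label $l$.

Suppose that two legs $a\ne b$ make $k$-quiet jumps $x_a\to y_a$ and
$x_b\to y_b$ inside the same block $B\in\cB_k$, each with label $k$ or $k+1$.
The four endpoints are distinct. The \emph{swap} $S_{ab}$ replaces these jumps
by $x_a\to y_b$ and $x_b\to y_a$. Each leg keeps the time and the label of its
jump. After time $\delta_k$ the two legs exchange their continuations, and
$\pi$ becomes $\pi'=\pi\circ(a\,b)$. We apply swaps to uncoloured
configurations.

\begin{lemma}[Cost and invariants of a swap]\label{lem:swap}
The swap is an involution that preserves the reference measure. It multiplies
the density by
\[
 q^{\,\mathrm{cyc}(\pi')-\mathrm{cyc}(\pi)}e^{\vartheta},\qquad
 |\vartheta|\le2J\delta_k .
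\]
It preserves the goodness of all blocks of level at least $k$, the sets $\cG_j$
for $j\ge k$, and the events $F^i_l$ for $l\le k$.
\end{lemma}

\begin{proof}
The jump times and the factors $\tau$ are unchanged. The only change in the
occupation numbers is that the arrival times at $y_a$ and $y_b$ are exchanged.
By quietness, each of these sites takes the same two occupation values as
before, so the bound $n_*$ is respected. The energy changes by at most $2J$,
and only during $I_k$.

The two new jumps are $k$-quiet and lie in $B$. No other jump during $I_k$
touches their endpoints. So for each block $B'$ of level at least $k$, the same
legs make the jumps of $\cJ(B')$, and of $\cJ^+(B')$, before and after the
swap. This gives the invariance of goodness and of $\cG_j$. For $l=k$ the
invariance of $F^i_l$ is immediate. For $l<k$, a leg satisfying $F^i_l$ is
neither $a$ nor $b$, because its only jump during $I_l$ has label $l$. Its jump
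stays quiet, because the number of jumps touching each site during $I_l$ is
unchanged.
\end{proof}

Let $i,j$ be legs in the same cycle. The \emph{segment} $[i,j)$ is
$\{i,\pi i,\dots,\pi^{m-1}i\}$, where $m\ge1$ is minimal with $\pi^mi=j$. Thus
$[i,i)$ is the whole cycle of $i$. Let $D_k^{ij}$ be the event that $i$ and $j$
lie in the same cycle and that $[i,j)$ meets $\cG_k$.

\begin{lemma}[Climbing one level]\label{lem:climb}
Let $k<K$, and let $i,j$ be legs, possibly equal. Let $F$ be the sure event, or
the event $F^i_l$ for some $l\le k$. Then
\[
 \Pp\bigl(F\cap D_k^{ij}\setminus D_{k+1}^{ij}\bigr)
 \le C\eta^{-2}\eps_k\,\Pp(F).
\]
\end{lemma}

\begin{proof}
On the event in question, let $a$ be the first leg of $[i,j)$ in $\cG_k$. Let
$B$ be the good block of level $k$ containing its jump. Let $b$ be any leg that
makes a jump in $\cJ^+(B)$. By~\eqref{eq:rich} there are at least
$c\eta^2/\eps_k$ choices of $b$. All of them lie in $\cG_{k+1}$, and hence
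outside $[i,j)$. Let $\Omega_{ab}$ be the set of configurations in the event
for which the pair $(a,b)$ arises in this way.

We claim that the sets $S_{ab}\Omega_{ab}$ are disjoint. Indeed, the swap
preserves $\cG_k$ and $\cG_{k+1}$. The forward orbit $i,\pi'i,\dots$ agrees
with the old one up to $a$. So $a$ is its first element in $\cG_k$. The
backward orbit $(\pi')^{-1}j,(\pi')^{-2}j,\dots$ runs through the legs of
$[i,j)$ that follow $a$, and then reaches $b$. So $b$ is its first element in
$\cG_{k+1}$. The swapped configuration therefore determines $(a,b)$.

The sets $S_{ab}\Omega_{ab}$ are contained in $F$. By Lemma~\ref{lem:swap},
\[
 \frac{c\eta^2}{\eps_k}\,\Pp\bigl(F\cap D_k^{ij}\setminus D_{k+1}^{ij}\bigr)
 \le\sum_{a,b}\Pp(\Omega_{ab})
 \le C\sum_{a,b}\Pp(S_{ab}\Omega_{ab})\le C\,\Pp(F). \qedhere
\]
\end{proof}

\subsection{The mass of the top cycles}\label{sub:mass}

Call a cycle, and each of its legs, \emph{top} if the cycle meets $\cG_K$. This
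notion does not depend on $\eta$. Let $M$ be the number of top legs. For a top
leg $i$, let $g(i)$ be the first of $i,\pi i,\dots$ that lies in $\cG_K$.
Swapping two legs of $\cG_K$ changes $\pi$ only on $\cG_K$. It therefore
preserves the set of top legs, the number $M$ and the map $g$.

\begin{proposition}[Mass and size of the top cycles]\label{prop:mass}
For each $k<K$ there is a random variable $E_k\ge0$ with
$\E E_k\le C\eta^{-4}\eps_k$ such that
\begin{equation}\label{eq:mass}
 M\ge c\,\eta^2\eps_k^{-1}2^{-dk}\,V\,(f_k-E_k).
\end{equation}
Moreover, $\E M^2\le C\,\E\sum_i\ell_i^2$.
\end{proposition}

\begin{proof}
Put $w=\eps_k^{-1}2^{-dk}V$. Summing~\eqref{eq:rich} over the good blocks of
level $k$ gives $|\cG_{k+1}|\ge c\eta^2wf_k$. If a leg $i\in\cG_{k+1}$ is not
top, then $F^i_{k+1}\cap D^{ii}_j\setminus D^{ii}_{j+1}$ occurs for some $j$
with $k+1\le j<K$. By~\eqref{eq:holder}, $\sum_i\Pp(F^i_{k+1})\le Cw$. By
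Lemma~\ref{lem:climb}, the expected number of such legs is at most
$C\eta^{-2}\eps_kw$. Let $E_k$ be their number divided by $c\eta^2w$. This
proves~\eqref{eq:mass}.

Now let $i,j$ be top legs in different cycles. Swapping $g(i)$ and $g(j)$
merges the two cycles. This map is injective, because it preserves $g$. By
Lemma~\ref{lem:swap},
\[
 \Pp(i\text{ and }j\text{ are top})\le
 C\,\Pp(i\text{ and }j\text{ lie in the same cycle}).
\]
Summing over $i$ and $j$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\rho_k\le n_*$. The hypothesis says that $\eps_k\le(r/C_*)^{20}$. We take
$C_*\ge1$ large enough for the estimates below.

For every block $B$ of level $j<K$, the variable
$X=\sum_\sigma X^\sigma_{j+1}(B,B)$ satisfies $X\le Y(B)^2\le qX$.
Lemma~\ref{lem:moments} thus gives $\E Y_k^2\ge r/2$ and $\E Y_k^4\le C$. By
the Paley--Zygmund inequality,
\[
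 \Pp(Y_k\ge\theta)\ge c_1r^2,\qquad \theta=\tfrac12\sqrt r,
\]
for some constant $c_1$. Hence $\E Y_k\ge c\,r^{5/2}$, and~\eqref{eq:Ytop}
gives $\E Y_{K-1}\ge c\,r^{5/2}$. Using Lemma~\ref{lem:moments} once more,
\[
 \rho_{K-1}\ge q^{-1}(\E Y_{K-1})^2-C\eps_{K-1}\ge c\,r^5 .
\]
Since $\gamma\ge0$, we have $N_0/V\ge c\rho_{K-1}$. This is the first bound
in~\eqref{eq:criterion}.

Choose $\eta=c_1r^2\theta/4$. Then~\eqref{eq:good} gives $\E f_k\ge c_1r^2/2$,
while $\E E_k\le Cr^{-10}\eps_k\le c_1r^2/4$. As $r^7\ge\eps_k$,
Proposition~\ref{prop:mass} yields
\[
 \E M\ge c\,r^7\eps_k^{-1}2^{-dk}V\ge c\,2^{-dk}V .
\]
Therefore $n_*V\,\E\ell_1\ge\E\sum_i\ell_i^2\ge c\,2^{-2dk}V^2$. This is the
second bound.

For~\eqref{eq:power}, let $k$ be the least integer with $2^k\ge R$ and
$C_*2^{-\nu k/40}\le N_0/V$. Then $2^k\le C_R(N_0/V)^{-40/\nu}$. If $k<K$,
apply~\eqref{eq:criterion}, using $\rho_k\ge N_0/V$. If $k\ge K$, then
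$V\le C2^{dk}$, and the bound $\ell_1\ge1$ suffices.
\end{proof}

\subsection{Every long cycle is a top cycle}

We still have to show that a long stretch of a cycle contains a labelled jump
from which the climb can start. For $k<K$ and $T\ge1$, let $U^j_{k,T}$ be the
event that the legs $\pi^{-1}j,\dots,\pi^{-T}j$ differ from $j$ and lie outside
$\cG_{k+1}$.

\begin{lemma}[Inserting a jump]\label{lem:insert}
We have
\[
 \frac1V\sum_j\Pp(U^j_{k,T})\le n_*(1-\E f_k)+C\eps_k+\frac{C_k}T .
\]
\end{lemma}

\begin{proof}
Let $x=\omega_j(0)$ and $B=B_k(x)$. There are at most $n_*(1-f_k)V$ legs $j$
for which $B$ is not good. By~\eqref{eq:holder}, the expected number of legs
for which some jump starts or ends at $x$ during $I_k$ is at most $C\eps_kV$.
Let $\Omega_j$ be the part of $U^j_{k,T}$ on which neither occurs.

On $\Omega_j$, let $b$ be the least leg making a jump in $\cJ^+(B)$. Say it
jumps from $y$ to $z$ at time $u\in I_{k+1}$. For $v\in I_k\setminus I_{k+1}$,
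form a new configuration as follows. Leg $j$ jumps from $x$ to $z$ at time $u$.
Leg $b$ waits at $y$ until time $v$, and then jumps to $x$. Both jumps have
label $k+1$. After time $\delta_k$ the two legs exchange their continuations,
so that $\pi'=\pi\circ(j\,b)$.

Between times $u$ and $v$ there is one more particle at $y$ and one fewer at
$x$. The occupation of $y$ is then its value before time $u$, so the bound
$n_*$ is respected. The density is multiplied by at least $c\tau_{k+1}$. For
fixed $j$, the new configuration determines the old one and $v$, because $b$ is
the only leg entering $x$ during $I_k$.

Goodness at levels above $k$ is unchanged, and the new jump of $j$ is
$(k+1)$-quiet. So $j$ replaces $b$ in $\cG_{k+1}$. The $T$ predecessors of $j$
are unchanged, since neither $j$ nor $b$ is among them. Integrating over $v$,
we obtain
\[
 c\,\tau_{k+1}(\delta_k-\delta_{k+1})\,\Pp(\Omega_j)
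 \le\Pp\bigl(j\in\cG_{k+1},\ \pi^{-1}j,\dots,\pi^{-T}j\notin\cG_{k+1}\bigr).
\]
In any configuration at most $N/T$ legs $j$ satisfy the event on the right.
Summing over $j$ completes the proof.
\end{proof}

\begin{proposition}[Structure of the long cycles]\label{prop:structure}
Under Assumption~\ref{ass:pure}, the following hold as $L\to\infty$.
\begin{enumerate}
\item[(a)] $M/V$ is bounded away from zero in probability.
\item[(b)] The probability that leg $1$ lies in a cycle that is long but not
top tends to zero.
\item[(c)] The probability that legs $1,2$ are top and $g(1)=g(2)$ tends to
zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The assumption implies $\liminf_L\rho_k>0$ for some $k$, and hence
$\liminf_LN/V>0$. We first transfer it to the jump counts. Let $B\in\cB_k$ and
$X=\sum_\sigma X^\sigma_{k+1}(B,B)\le Y(B)^2$. For even $m$ and
$\theta,\zeta\in(0,1)$, Lemma~\ref{lem:moments} gives
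\begin{align*}
 (1-\theta^2/n_*)^m\,\Pp(Y(B)<\theta)&\le\E(1-X/n_*)^m\\
 &\le\langle\one(A_B\le\zeta)\rangle+(1-\zeta/n_*)^m+C_m\eps_k .
\end{align*}
Average over $B$, and take the limits $L\to\infty$, $k\to\infty$,
$\theta\to0$, $m\to\infty$, $\zeta\to0$ in this order. This shows that
$\lim_{\theta\to0}\limsup_k\limsup_L\Pp(Y_k<\theta)=0$.
Taking $\theta=\sqrt\eta$ in~\eqref{eq:good}, we conclude that
\begin{equation}\label{eq:allgood}
 \lim_{\eta\to0}\ \limsup_{k\to\infty}\ \limsup_{L\to\infty}\ (1-\E f_k)=0 .
\end{equation}

By Markov's inequality, $f_k-E_k\ge1/4$ outside an event of probability
$2(1-\E f_k)+C\eta^{-4}\eps_k$. So (a) follows from~\eqref{eq:mass}
and~\eqref{eq:allgood}.

For (b) and (c), suppose that the segment $[i,j)$ exists, has more than $T$
legs and avoids $\cG_K$. If it avoids $\cG_{k+1}$, then $U^j_{k,T}$ occurs.
Otherwise $D^{ij}_l\setminus D^{ij}_{l+1}$ occurs for some $l$ with
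$k+1\le l<K$. By Lemmas~\ref{lem:climb} and~\ref{lem:insert} and
exchangeability, the probability of such a segment is at most
\[
 \frac VN\Bigl(n_*(1-\E f_k)+C\eps_k+\frac{C_k}T\Bigr)+C\eta^{-2}\eps_k .
\]
By~\eqref{eq:allgood}, this vanishes in the successive limits $L\to\infty$,
$T\to\infty$, $k\to\infty$, $\eta\to0$. The case $i=j=1$ gives (b). If
$g(1)=g(2)$, then one of $[1,2)$ and $[2,1)$ avoids $\cG_K$. By
exchangeability, each of them exists and has at most $T$ legs with probability
at most $T/(N-1)$. This gives (c).
\end{proof}

\subsection{Identification of the bridge}

We use the classical description of Ewens' law~\cite[Chapters~2 and~3]{Pit}.
Choose a permutation of $\{1,\dots,m\}$ with probability proportional to $q$
raised to its number of cycles. Its partition into cycles has the same law as
the partition obtained by sampling $m$ points independently from a $\PD(0,q)$
mass partition.

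\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
We first work under $\Pp$. Pass to a subsequence on which $N/V\to\rho$ and
$\mu_L=M/V$ converges in law to some $\mathsf m$. By
Proposition~\ref{prop:structure}(a), $\mathsf m>0$ almost surely.

Fix $m$. Let $\Omega_m$ be the event that legs $1,\dots,m$ are top and that
$g(1),\dots,g(m)$ are distinct. By Proposition~\ref{prop:structure}(c), the
second requirement removes only a set of vanishing probability. On $\Omega_m$,
let $\hat\pi\in S_m$ be the first-return permutation of $\pi$ on
$\{g(1),\dots,g(m)\}$. Two of the legs $1,\dots,m$ lie in the same cycle of
$\pi$ exactly when they lie in the same cycle of $\hat\pi$.

Swapping $g(u)$ and $g(v)$ preserves $\Omega_m$ and $M$. It replaces $\hat\pi$
by $\hat\pi\circ(u\,v)$, and changes $\mathrm{cyc}(\pi)$ and
$\mathrm{cyc}(\hat\pi)$ by the same amount. Let $h\ge0$ be continuous. By
Lemma~\ref{lem:swap}, the numbers
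\[
 q^{-\mathrm{cyc}(\varsigma)}\,
 \E\bigl[h(\mu_L)\,;\ \Omega_m,\ \hat\pi=\varsigma\bigr],\qquad\varsigma\in S_m,
\]
agree with each other up to a factor $e^{2Jm\delta_K}$, which tends to one.
Thus on $\Omega_m$ the permutation $\hat\pi$ asymptotically has Ewens' law and
is independent of $\mu_L$.

Let $x^L=(x^L_i)$ be the ranked lengths of the top cycles, divided by $V$. Let
$m_1,\dots,m_p\ge2$ have sum $m$. The product
$\prod_\alpha\sum_i(x^L_i)^{m_\alpha}$ is $(N/V)^m$ times the conditional
probability that $m$ independent uniform legs are top and that, in each of $p$
groups of sizes $m_\alpha$, they share a cycle. Likewise, $\mu_L^m$ is
$(N/V)^m$ times the conditional probability that they are all top. By
exchangeability and the previous paragraph,
\[
 \E\Bigl[h(\mu_L)\prod_\alpha\sum_i(x^L_i)^{m_\alpha}\Bigr]\longrightarrow
 \E\bigl[h(\mathsf m)\,\mathsf m^m\bigr]\;
 \E\prod_\alpha\sum_iP_i^{m_\alpha},\qquad P\sim\PD(0,q).
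\]
The decreasing nonnegative sequences with sum at most $n_*$ form a compact set
in the product topology. On this set the power sums of degree at least two are
continuous and separate points. By the Stone--Weierstrass theorem,
$(\mu_L,x^L)$ converges in law to $(\mathsf m,\mathsf mP)$, with $P$
independent of $\mathsf m$. Since $\|x^L\|_1=\mu_L$ and
$\|\mathsf mP\|_1=\mathsf m$, the convergence holds in $\ell^1$.

In particular, the top cycles that are not long contain $o(V)$ legs in
probability. By Proposition~\ref{prop:structure}(b), so do the long cycles that
are not top. We may therefore replace top cycles by long cycles, and $M$ by
$M_L$. The colours are independent and uniform. Every subsequence has a further
subsequence of the kind considered, so the theorem follows for $\lambda=0$.

For general $\lambda$, the weight~\eqref{eq:tilt} lies between two positive
constants. Hence $M_L/V$ is also bounded away from zero in probability under
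$\Pp^\lambda$. Let $\bar\lambda=q^{-1}\sum_\sigma\lambda_\sigma$. Under $\Pp$
and given the lengths, the sum of $\lambda_{\sigma_i}\ell_i/V$ over the cycles
that are not long has mean $\bar\lambda(N-M_L)/V$. Its variance is at most
$C_\lambda T_L/V\to0$. So along the subsequence above,
\eqref{eq:tilt} converges jointly with the marked long cycles to
\[
 e^{-\beta\bar\lambda(\rho-\mathsf m)}
 \exp\Bigl(-\beta\sum_i\lambda_{\sigma_i}\mathsf mP_i\Bigr).
\]
Since the weights are bounded, the limit under $\Pp^\lambda$ is the limit under
$\Pp$ reweighted by this variable. The first factor depends only on
$\mathsf m$. Given $\mathsf m$, the second factor turns $\Pi^0_{\mathsf m}$
into $\Pi^\lambda_{\mathsf m}$. This completes the proof.
\end{proof}

\end{document}
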